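# Supersymmetric $\mathbb Z_N\times\mathbb Z_M$ Orientifolds with an Exotic Five-Plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which type IIB orientifolds of $T^6/(\mathbb Z_N\times\mathbb Z_M)$, with $N$ and $M$ even, admit supersymmetric D-branes cancelling all tadpoles. For any vector structure and real discrete torsion, this is possible exactly when at most one class of five-planes is exotic. In particular the groups $\mathbb Z_2\times\mathbb Z_4$ and $\mathbb Z_4\times\mathbb Z_4$ do have supersymmetric solutions. We construct them at the orbifold point, and give the massless spectra of a uniform family with gauge group $U(2)\times U(2)$.

## 1 Introduction

Orientifolds of toroidal orbifolds are among the few $N=1$ string vacua with a solvable world sheet theory. The closed string data fix the RR charges of the orientifold planes, and D-branes must cancel these charges in every twisted sector [1]. Whether the branes can do so while preserving supersymmetry depends on the orbifold group.

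Berkooz and Leigh solved the $\mathbb Z_2\times\mathbb Z_2$ model [2]. Zwart [3] treated the groups $\mathbb Z_N\times\mathbb Z_M$, and Kakushadze [4] added $\mathbb Z_2\times\mathbb Z_6'$. Zwart found that for $\mathbb Z_2\times\mathbb Z_4$ and $\mathbb Z_4\times\mathbb Z_4$ no Chan-Paton matrices satisfy the consistency conditions. Several cyclic groups were later found to be obstructed as well [5].

The most complete analysis we know is that of Klein and Rabadán [6]. They showed that these two groups require exotic five-planes, which have positive charge and tension. They cancelled the tadpoles with antibranes, breaking supersymmetry as in [7], or with hypothetical branes of negative tension. Even this worked only with vector structure in the $\mathbb Z_4$ factor, though they suggested that Wilson lines might help in the other cases.

A magnetised nine-brane can carry one negative five-brane charge and remain supersymmetric. This idea was used to restore supersymmetry in the $\mathbb Z_2\times\mathbb Z_2$ model with one exotic plane [8, 9, 10]. For larger groups there is a further difficulty: the crosscaps carry twisted charges, concentrated on some of the fixed points (see [11] for six-dimensional examples). The type IIA models with these groups [12] do not settle the question, since T-duality maps them to asymmetric orbifolds.

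Here we resolve this difficulty. Consider the six orbifolds with $N$ and $M$ even, on factorised tori without $B$-field and with an ordinary nine-plane. Our result is the following.

> *For any vector structure and real discrete torsion, the tadpole equations have a supersymmetric solution if and only if at most one of the three classes of five-planes is exotic.*

Of the 48 choices of group and signs, 28 meet this condition. Seven were solved in [2, 3, 4, 8, 9]. The other 21, or ten up to permutations of the tori, are to our knowledge solved here for the first time. They include all the supersymmetric $\mathbb Z_2\times\mathbb Z_4$ and $\mathbb Z_4\times\mathbb Z_4$ models, among them cases for which [6] found no solution even with antibranes. The main step is an identity expressing the crosscap charge on a two-torus through an average of two line bundles.

We first describe the branes and the orientifold groups. We then solve the tadpole equations and obtain the closed and open string spectra. The equations themselves are derived in an appendix.

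## 2 Magnetised $\mathbb Z_N\times\mathbb Z_M$ orientifolds

### 2.1 Orientifolds and magnetised branes

We use the world sheet construction of [3, 6]. The internal space is $X=T_1\times T_2\times T_3$. An element $g=(g_1,g_2,g_3)$ of the orbifold group $G$ acts as $z_l\to g_lz_l$, with $g_1g_2g_3=1$. Throughout, $(i,j,k)$ is a permutation of $(1,2,3)$ when these letters are used as indices.

Nine-branes are described by a bundle $E$ on $X$, which $\Omega$ maps to its dual $E^*$. The Chan-Paton matrices obey $\gamma_g\gamma_h=\pm\gamma_{gh}$. They therefore represent a central extension $\tilde G$ of $G$ by $\{\pm1\}$, with $-1$ acting as $-1$. Lower-dimensional branes are included as formal differences of such bundles.

For $\gamma\in\tilde G$ lying over $g$, the RR charges in the $g$-twisted sector are the components of
$$\mathrm{ch}_\gamma(E)=\mathrm{Tr}\,(\gamma\, e^{f})\big|_{X^g}. \tag{2.1}$$
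Here $f$ is the curvature, normalised to represent the Chern classes, and $X^g$ is the fixed set. Let $p_l$ be the class of a point in $T_l$, so $p_l^2=0$. Then (2.1) is a polynomial in the $p_l$ of the tori fixed by $g$, with coefficients that are functions on the fixed points in the other tori. Passing to $E^*$ conjugates the coefficients and sends $p_l\to-p_l$.

Let $J_l$ be the area of $T_l$ in units of $4\pi^2\alpha'$. A nine-brane with $m_l$ units of constant flux on $T_l$ preserves the supersymmetry of the orientifold when [13, 9]
$$\theta_1+\theta_2+\theta_3=0,\qquad \theta_l=\arctan(m_l/J_l). \tag{2.2}$$
Ordinary five-branes wrapping $T_i$ preserve it too, and have $\mathrm{ch}_1=-p_jp_k$. When all branes are supersymmetric, the NSNS tadpoles vanish together with the RR tadpoles.

### 2.2 The orientifold groups

The group $\mathbb Z_N\times\mathbb Z_M$ is generated by
$$\alpha=(e^{2\pi i/N},e^{-2\pi i/N},1),\qquad \beta=(1,e^{2\pi i/M},e^{-2\pi i/M}).$$
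The group $\mathbb Z_2\times\mathbb Z_6'$ is generated by $\mathbb Z_2\times\mathbb Z_2$ and $(\omega,\omega,\omega)$, where $\omega=e^{2\pi i/3}$.

Each group contains $\Gamma=\{1,R_1,R_2,R_3\}$, where $R_i$ reflects $T_j$ and $T_k$. Let $K$ be the subgroup of squares, which has index four. Let $N_l$ be the order of the rotation group induced on $T_l$.

| $G$ | $(N_1,N_2,N_3)$ | $K$ |
|---|---|---|
| $\mathbb Z_2\times\mathbb Z_2$ | $(2,2,2)$ | $1$ |
| $\mathbb Z_2\times\mathbb Z_4$ | $(2,4,4)$ | $\{1,R_1\}$ |
| $\mathbb Z_4\times\mathbb Z_4$ | $(4,4,4)$ | $\Gamma$ |
| $\mathbb Z_2\times\mathbb Z_6$ | $(2,6,6)$ | $\mathbb Z_3$ |
| $\mathbb Z_2\times\mathbb Z_6'$ | $(6,6,6)$ | $\mathbb Z_3$ |
| $\mathbb Z_6\times\mathbb Z_6$ | $(6,6,6)$ | $\mathbb Z_3\times\mathbb Z_3$ |

Define signs by
$$\gamma_{R_i}^2=\mu_i,\qquad \gamma_g\gamma_h=\epsilon(g,h)\,\gamma_h\gamma_g .$$
The discrete torsion $\epsilon$ is the value of $\epsilon(g,h)$ on a pair of generators. In this convention, which is that of [6], the Berkooz-Leigh model has $\epsilon=-1$. The preimage $\tilde K$ of $K$ is central in $\tilde G$, because $\epsilon(g,h^2)=1$.

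Each group has eight extensions, labelled by $\mu_1,\mu_3,\epsilon$. Squaring $\gamma_{R_1}\gamma_{R_3}$ gives
$$\mu_1\mu_2\mu_3=\epsilon^{NM/4}. \tag{2.3}$$
The five-planes along $T_i$ are ordinary if $\mu_i=-1$ and exotic if $\mu_i=+1$. For the groups containing $\mathbb Z_4$ the right side of (2.3) equals one, so an odd number of classes must be exotic. This is Zwart's obstruction, in the form given in [6].

At most one class is exotic for six of the eight extensions of each group containing $\mathbb Z_4$, and for four extensions of each other group. This gives the 28 cases counted above.

### 2.3 Solutions to the tadpole equations

For a rotation $\lambda$ of a two-torus, let $\mathbf 1_\lambda$ be the function equal to one at the fixed points of $\lambda$ and zero elsewhere. Define a class on the fixed set of $\lambda^2$ by
$$c(1)=1,\qquad c(-1)=p,\qquad c(\lambda)=\tfrac12(1+\lambda^{-1})\,\mathbf 1_\lambda\quad(\lambda\ne\pm1). \tag{2.4}$$
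Put $\mu(1)=1$ and $\mu(R_i)=\mu_i$. The appendix shows that the tadpole equations for the total brane content $E$, images included, are
$$\mathrm{ch}_{\gamma_g}(E)=0\qquad (g\notin K), \tag{2.5}$$
$$\mathrm{ch}_{\gamma_h^2}(E)=32\sum_{r\in\Gamma}\mu(r)\,\epsilon(h,r)\prod_{l=1}^3c(h_lr_l)\qquad(h\in G). \tag{2.6}$$
It is enough to impose (2.6) for one square root $h$ of each element of $K$. For $h=1$ it reads
$$\mathrm{ch}_1(E)=32\,(1+\mu_1p_2p_3+\mu_2p_1p_3+\mu_3p_1p_2). \tag{2.7}$$

When no plane is exotic, (2.3) leaves the four groups without $\mathbb Z_4$, and supersymmetric solutions are given in [2, 3, 4]. We turn to the other cases.

**Two or three exotic classes.** We use a positivity argument of the kind familiar from $\mathbb Z_2\times\mathbb Z_2$ models [9, 14]. Lift a brane to the covering torus. Write the part of $\mathrm{ch}_1$ that is even in the $p_l$ as $Q_0-\sum_iQ_ip_jp_k$, and put $\tau_0=Q_0J_1J_2J_3$ and $\tau_i=Q_iJ_i$.

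The tension $\tau$ of any D-brane is bounded below by the real part of its central charge, for each complex structure on the torus. The given complex structure, and the one with $z_i$ conjugated, yield
$$\tau\ge\tau_0+\tau_1+\tau_2+\tau_3,\qquad \tau\ge\tau_0+\tau_i-\tau_j-\tau_k .$$
A brane preserving the supersymmetry of the orientifold saturates the first bound. Hence it has $\tau_j+\tau_k\geq0$. For the branes (2.2) one finds explicitly $\tau_j+\tau_k=\tau\sin^2\theta_i$.

Summing over all branes and using (2.7) gives $\mu_jJ_j+\mu_kJ_k\le0$. So no two of the $\mu_i$ can be positive.

**An identity on the two-torus.** On each $T_l$ choose a set $P_l$ of two points:

- for $N_l=2$, any pair $\pm x$ with $2x\ne0$;
- for $N_l=4$, the two points of order two that are not fixed by the rotation $i$;
- for $N_l=6$, the two nonzero fixed points of $\omega$.

In each case the squares in $\mathbb Z_{N_l}$ fix both points, and the other rotations exchange them.

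A rotation $g$ fixing $x$ acts on the line bundle $\mathcal O(mx)$, of degree $m$, through its action $s(z)\to s(g^{-1}z)$ on meromorphic functions. It multiplies the fibre over $x$ by $g^m$ and acts trivially over the other fixed points. For $m=\pm1$ and $g$ a square, define
$$\kappa_m(g)=\tfrac12\sum_{x\in P_l}\mathrm{ch}_g\,\mathcal O(mx).$$
Thus $\kappa_m(1)=1+mp$. For $g\neq1$, $\kappa_m(g)$ equals $\frac12(1+g^m)$ on $P_l$ and $1$ at the other fixed points.

For every $\lambda\in\mathbb Z_{N_l}$ we claim that
$$c(\lambda)+m\,c(-\lambda)=\lambda^{(m-1)/2}\,\kappa_m(\lambda^2). \tag{2.8}$$
Both sides are multiplied by $m$ under $\lambda\to-\lambda$, so there are three cases to check.

1. For $\lambda=1$ both sides are $1+mp$.
2. For $\lambda=i$ we have $c(\pm i)=\frac12(1\mp i)\mathbf 1_i$ and $\kappa_m(-1)=\mathbf 1_i$. The left side is $\mathbf 1_i$ for $m=1$ and $-i\mathbf 1_i$ for $m=-1$, as required.
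3. For $\lambda$ of order three put $g=\lambda^2=\lambda^{-1}$. Then $c(\lambda)=\frac12(1+g)$ at all three fixed points, while $c(-\lambda)$ is $\frac12(1-g)$ at the origin and zero on $P_l$. The values of the left side at the origin and on $P_l$ are $\big(1,\frac12(1+g)\big)$ for $m=1$ and $g\cdot\big(1,\frac12(1+g^{-1})\big)$ for $m=-1$. These equal the right side.

**One exotic class, $\epsilon=+1$.** Let the exotic planes lie along $T_e$. Choose fluxes $\mathbf m=(m_1,m_2,m_3)$ with
$$m_e=-1,\qquad m_l=+1\quad(l\ne e),$$
so that $\mu_i=m_jm_k$ for all $i$. Write $\kappa_{\mathbf m}(g)=\prod_l\kappa_{m_l}(g_l)$.

Whenever $\epsilon(h,r)=1$ for all $r\in\Gamma$, the right side of (2.6) factorises:
$$16\sum_\pm\prod_l\big[c(h_l)\pm m_l\,c(-h_l)\big]=16\big[h_e^{-1}\kappa_{\mathbf m}(h^2)+h_e\,\kappa_{-\mathbf m}(h^2)\big]. \tag{2.9}$$
The equality follows from (2.8) and $h_1h_2h_3=1$.

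For $\epsilon=+1$ this holds for all $h$, and the phases define a character of $\tilde K$,
$$\chi(\gamma_h^2)=h_e^{-1}. \tag{2.10}$$
To see this, note that $\tilde G$ is abelian, so squaring is a homomorphism $\tilde G\to\tilde K$. It is onto because $-1=\gamma_{R_l}^2$ for $l\ne e$. Its kernel consists of the lifts of $1$ and $R_e$, on which $h_e=1$. So (2.10) is well defined, and $\chi(-1)=-1$.

For each of the eight points $x\in P=P_1\times P_2\times P_3$ let
$$L_x=\mathcal O(m_1x_1)\boxtimes\mathcal O(m_2x_2)\boxtimes\mathcal O(m_3x_3).$$
These bundles have the same flux and different Wilson lines. An element of $G$ fixes a point of $P$ exactly when each of its components is a square in $\mathbb Z_{N_l}$. By the table of section 2.2, this means that it lies in $K$. Hence $P$ splits into two orbits of four points.

Choose a point $x^{(a)}$ in each orbit, $a=1,2$, and define
$$V_a=\mathrm{Ind}_{\tilde K}^{\tilde G}\big(\chi\otimes L_{x^{(a)}}\big),\qquad E=2\,\big(V_1\oplus V_2\oplus V_1^*\oplus V_2^*\big). \tag{2.11}$$
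As a bundle, $V_a$ is the sum of the four $L_x$ in its orbit. The bundle $E$ has rank 32 and an invariant symmetric bilinear form, as the ordinary nine-plane requires.

An element outside $K$ permutes the summands of $V_a$ without fixing any, which proves (2.5). An element $\gamma\in\tilde K$ over $g$ is central, so it acts on every summand by the natural action times $\chi(\gamma)$. Therefore
$$\mathrm{ch}_\gamma(E)=16\big[\chi(\gamma)\,\kappa_{\mathbf m}(g)+\chi(\gamma)^{-1}\kappa_{-\mathbf m}(g)\big]. \tag{2.12}$$
By (2.10) this equals (2.9). All tadpoles cancel.

All the branes have flux $\pm\mathbf m$. They are supersymmetric on the locus (2.2), which is
$$J_e=\frac{J_jJ_k-1}{J_j+J_k},\qquad \{j,k\}=\{1,2,3\}\setminus\{e\}. \tag{2.13}$$
This locus contains $(J_e,J_j,J_k)=(1,2,3)$, and also points where all three tori are arbitrarily large.

By (2.3), one exotic class together with $\epsilon=-1$ occurs only for the two groups containing $\mathbb Z_4$. These remain to be treated.

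**$\mathbb Z_2\times\mathbb Z_4$ with $\epsilon=-1$.** We keep (2.11) and change $\chi$. Equations (2.5) and (2.7) hold as before, so only $h=\beta$ needs attention.

Here $\epsilon(\beta,R_1)=1$ and $\epsilon(\beta,R_2)=\epsilon(\beta,R_3)=-1$. The sum (2.6) therefore factorises with $\mathbf m'=(m_1,-m_2,-m_3)$ in place of $\mathbf m$. Since $\kappa_m(-1)$ does not depend on $m$, it equals
$$16\big[\phi\,\kappa_{\mathbf m}(R_1)+\phi^{-1}\kappa_{-\mathbf m}(R_1)\big],\qquad \phi=\prod_{l:\,m'_l=-1}\beta_l^{-1}.$$
We have $\phi^2=m_2'm_3'=\mu_1=\gamma_\beta^4$. So $\chi(\gamma_\beta^2)=\phi$ and $\chi(-1)=-1$ define a character of $\tilde K$, and (2.12) again solves the equations.

**$\mathbb Z_4\times\mathbb Z_4$ with $\epsilon=-1$.** Permute the tori so that $e=1$. Put
$$u=(i,-i,1),\qquad v=(i,1,-i),\qquad w=uv^{-1},\qquad \gamma_w=\gamma_u\gamma_v^{-1}.$$
Equation (2.9) holds for all $h$, because $\Gamma$ consists of squares. But now $\gamma_w^2=-\gamma_u^2\gamma_v^{-2}$, so (2.10) is not a character and other branes are needed.

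The group $\tilde G$ has four irreducible representations with $-1\mapsto-1$. They are two-dimensional, and we call them $\rho_{ab}$, with $a,b=\pm$. On $\rho_{ab}$,
$$\gamma_u^2=ai,\qquad \gamma_v^2=bi,\qquad \gamma_w^2=-ab,$$
and all elements outside $\tilde K$ are traceless. We use three sets of branes.

- $A$ consists of magnetised nine-branes. It is the line bundle $\mathcal O(-[0])\boxtimes\mathcal O(2[0])\boxtimes\mathcal O(2[0])$ tensored with $\rho_{++}\oplus\rho_{--}$, where $[0]$ is the origin.
- $B$ consists of flat nine-branes in the representation $\rho_{+-}\oplus\rho_{-+}$.
- $D$ consists of five-branes on the four tori $T_1\times\{(y_2,y_3)\}$, with $y_2,y_3$ fixed by the rotation $i$, each in the representation $\rho_{++}$. They carry the trivial line bundle if both or neither of $y_2,y_3$ is the origin. Otherwise they carry the flat bundle $\mathcal O(x+x'-2[0])$, where $P_1=\{x,x'\}$.

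The class of a five-brane is minus that of its structure sheaf, tensored with its bundle and representation. Since $\mathcal O_y=\mathcal O-\mathcal O(-y)$, a transverse torus contributes $p_l$ to (2.1) if $g_l=1$, and the value $2$ at $y_l$ if $g_l=-1$.

Write $\zeta_l=\mathbf 1_i$ on $T_l$. The traces of $-1$ on the two flat bundles used in $D$ add up to $2\zeta_1$. The charges are then as follows, with the first row taken from (2.9).

| | $1$ | $\gamma_u^2$ | $\gamma_v^2$ | $\gamma_w^2$ |
|---|---|---|---|---|
| required | $32(1+p_2p_3-p_1p_2-p_1p_3)$ | $-32i\,\zeta_1\zeta_2p_3$ | $-32i\,\zeta_1p_2\zeta_3$ | $32\,\zeta_2\zeta_3$ |
| $A$ | $4(1-p_1)(1+2p_2)(1+2p_3)$ | $0$ | $0$ | $-4(1-p_1)$ |
| $B$ | $4$ | $0$ | $0$ | $4$ |
| $D$ | $-8p_2p_3$ | $-8i\,\zeta_1\zeta_2p_3$ | $-8i\,\zeta_1p_2\zeta_3$ | $8\,\zeta_2\zeta_3$ |

Adding the rows and their duals shows that
$$E=2\,(A+B+D+A^*+B^*+D^*) \tag{2.14}$$
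has exactly the required charges. Equation (2.5) holds because the $\rho_{ab}$ are traceless outside $\tilde K$.

The sets $B$ and $D$ are always supersymmetric. The set $A$ is supersymmetric when
$$J_1=\frac{J_2J_3-4}{2(J_2+J_3)}.$$
This completes the proof of the statement in the introduction.

Both (2.11) and (2.14) consist of two copies of an $\Omega$-invariant configuration. Any probe brane with gauge group $USp(2)$ therefore sees an even number of doublets, so the probe conditions for torsion K-theory charges [15] hold as well.

### 2.4 The massless closed string spectra

The closed strings do not depend on the choice of branes, so we can apply the Hodge numbers and projection rules of [6]. The table gives the result for the models with one exotic class. Linear multiplets and the dilaton are counted as chiral multiplets, before any coupling to the open string $U(1)$ fields.

| $G$ | $\epsilon$ | $(h^{1,1},h^{2,1})$ | chiral | vector |
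|---|---|---|---|---|
| $\mathbb Z_2\times\mathbb Z_2$ | $+$ | $(51,3)$ | 55 | 0 |
| $\mathbb Z_2\times\mathbb Z_4$ | $+$ | $(61,1)$ | 63 | 0 |
| $\mathbb Z_2\times\mathbb Z_4$ | $-$ | $(21,9)$ | 27 | 4 |
| $\mathbb Z_4\times\mathbb Z_4$ | $+$ | $(90,0)$ | 91 | 0 |
| $\mathbb Z_4\times\mathbb Z_4$ | $-$ | $(42,0)$ | 43 | 0 |
| $\mathbb Z_2\times\mathbb Z_6$ | $+$ | $(51,3)$ | 54 | 1 |
| $\mathbb Z_2\times\mathbb Z_6'$ | $+$ | $(36,0)$ | 37 | 0 |
| $\mathbb Z_6\times\mathbb Z_6$ | $+$ | $(84,0)$ | 85 | 0 |

### 2.5 The massless open string spectrum

We compute the spectrum of the family (2.11). Gauge multiplets correspond to $H^0(X,\Lambda^2E)^G$ and chiral multiplets to $H^1(X,\Lambda^2E)^G$.

The flat bundle $L_x\otimes L_{x'}^*$ has no cohomology unless $x=x'$. The gauge group is therefore $U(2)\times U(2)$. Each factor has $\dim H^1(X,\mathcal O)^K$ adjoints, one for each torus with $N_l=2$.

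The bundle $L_x\otimes L_{x'}$ has degrees $2\mathbf m$. Its cohomology is eight-dimensional and lies in $H^1$, and its dual has no $H^1$. Put $d_l=2$ if $x_l=x'_l$ and $d_l=1$ otherwise.

The space $H^0(T_l,\mathcal O(x_l+x_l'))$ contains the constants and a function with a pole of order $d_l$. Its $K$-character is thus $1+g_l^{d_l}$. On $T_e$, Serre duality gives $g_e(1+g_e^{-d_e})$ instead, and the prefactor cancels against $\chi^2=g_e^{-1}$. The total character is
$$\prod_l\big(1+g_l^{m_ld_l}\big). \tag{2.15}$$

Let $n_{ab}=\dim H^1(X,V_a\otimes V_b)^G$. It is the number of $K$-invariant terms in (2.15), summed over $x'$ in orbit $b$ for a fixed $x$ in orbit $a$. The next table lists these terms for $e=1$, according to the set of tori on which $x$ and $x'$ differ. The points lie in the same orbit for the sets $\emptyset,1,23,123$ in the case of $\mathbb Z_2\times\mathbb Z_4$, and for the sets of even size otherwise.

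| $G$ | $\emptyset$ | 12 | 13 | 23 | 1 | 2 | 3 | 123 | $n_{11}=n_{22}$ | $n_{12}$ |
|---|---|---|---|---|---|---|---|---|---|---|
| $\mathbb Z_2\times\mathbb Z_2$ | 8 | 8 | 8 | 8 | 8 | 8 | 8 | 8 | 32 | 32 |
| $\mathbb Z_2\times\mathbb Z_4$ | 8 | 4 | 4 | 4 | 8 | 4 | 4 | 4 | 24 | 16 |
| $\mathbb Z_4\times\mathbb Z_4$ | 8 | 2 | 2 | 2 | 4 | 4 | 4 | 2 | 14 | 14 |
| $\mathbb Z_2\times\mathbb Z_6$ | 4 | 2 | 2 | 4 | 4 | 2 | 2 | 4 | 12 | 12 |
| $\mathbb Z_2\times\mathbb Z_6'$ | 3 | 3 | 3 | 2 | 2 | 3 | 3 | 3 | 11 | 11 |
| $\mathbb Z_6\times\mathbb Z_6$ | 1 | 1 | 1 | 2 | 2 | 1 | 1 | 1 | 5 | 5 |

The totals are the same for the other values of $e$.

The $n_{11}$ states split into $n_A$ antisymmetric tensors of $U(2)$, from $\mathrm{Sym}^2V_1$, and $n_S$ symmetric tensors, from $\Lambda^2V_1$. The index identity (A.1) with $F=V_1$ gives
$$n_A-n_S=\tfrac12(n_{11}+n_{12}).$$
We obtain the following chiral multiplets. The last three columns count multiplets for each of the two $U(2)$ factors.

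| $G$ | $(\mathbf 2,\mathbf 2)$ | antisymmetric | symmetric | adjoint |
|---|---|---|---|---|
| $\mathbb Z_2\times\mathbb Z_2$ | 32 | 32 | 0 | 3 |
| $\mathbb Z_2\times\mathbb Z_4$, $\epsilon=\pm$ | 16 | 22 | 2 | 1 |
| $\mathbb Z_4\times\mathbb Z_4$, $\epsilon=+$ | 14 | 14 | 0 | 0 |
| $\mathbb Z_2\times\mathbb Z_6$ | 12 | 12 | 0 | 1 |
| $\mathbb Z_2\times\mathbb Z_6'$ | 11 | 11 | 0 | 0 |
| $\mathbb Z_6\times\mathbb Z_6$ | 5 | 5 | 0 | 0 |

For $\epsilon=+1$ we can also count $n_S$ directly, which checks the crosscap signs. The summands $L_x^2$ lie in $\mathrm{Sym}^2V_1$. A $K$-invariant state of $L_x\otimes L_{hx}$, with $h\notin K$, lies in $\Lambda^2V_1$ when $\chi(\gamma_h^2)h$ acts on it as $-1$. For the groups without $\mathbb Z_4$ we take $h\in\Gamma$.

The factor $\chi(\gamma_h^2)$ again cancels the prefactor on $T_e$. The nonconstant function on $T_l$ then contributes $1$ if $h_l=\pm1$, and $h_l^{-m_l}$ if $h_l=\pm i$. Among the states counted by $n_{11}$, the second type occurs only for $\mathbb Z_2\times\mathbb Z_4$. There it gives opposite signs for $h=\beta$ and $h=\alpha\beta$, on two states each. So $n_S=2$ for this group and $n_S=0$ for the others, in agreement with the table.

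For $\mathbb Z_4\times\mathbb Z_4$ each orbit in $P$ projects bijectively onto every $P_j\times P_k$, so $V_1$ and $V_2$ have equal charges. Hence $E=4(V_1\oplus V_1^*)$ is also a solution. It has gauge group $U(4)$ and fourteen chiral multiplets in the $\mathbf 6$.

## 3 Discussion

We have decided, for every $\mathbb Z_N\times\mathbb Z_M$ orientifold with $N$ and $M$ even and every choice of signs, whether a supersymmetric solution exists. Together with the models of [3] having an odd factor, this shows that every group considered there has a supersymmetric orientifold. Zwart's algebraic argument remains correct. It forces an exotic plane, and the charge of that plane can be cancelled by magnetic flux instead of antibranes.

The family (2.11) contains no five-branes and extends to large volume. It would be interesting to know whether it has perturbative heterotic duals.

Our results concern the perturbative world sheet construction on factorised tori without $B$-field. We have not treated other lattices or the cyclic groups of [5]. Nor have we listed all solutions for a given choice of signs, or the open string spectrum of (2.14).

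## A The tadpole calculation

The RR charges of boundary and crosscap states are fixed by their overlaps with probe branes, and these overlaps are open string Witten indices. We take this method from [16, 17]. A general K-theoretic formula for orientifold charges is described in [18].

For a $G$-equivariant bundle $W$ put
$$\mathrm{ind}\,W=\sum_q(-1)^q\dim H^q(X,W)^G.$$
Let $F$ be a probe, that is, any $\tilde G$-equivariant bundle on which $-1$ acts as $-1$. Its cylinder overlap with the branes is $\mathrm{ind}(F\otimes E)$. Its overlap with the crosscap is the Möbius strip index. This is the graded trace of $\Omega$ on $H^*(X,F\otimes F)^G$, where $\Omega$ exchanges the two factors. The tadpoles vanish precisely when
$$\mathrm{ind}(F\otimes E)=4\,\big(\mathrm{ind}\,\mathrm{Sym}^2F-\mathrm{ind}\,\Lambda^2F\big)\qquad\text{for all }F. \tag{A.1}$$
The factor 4 comes from the non-compact directions and does not depend on $G$. It is fixed by type I theory on $T^6$, where $E$ is trivial of rank 32 and $\mathrm{ind}\,F^{2}=8\,\mathrm{ind}\,F$ for a line bundle $F$.

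On a flat torus the holomorphic Lefschetz formula [19] gives
$$\mathrm{ind}\,W=\frac1{|G|}\sum_{g\in G}\int_{X^g}\frac{\mathrm{ch}_g(W)}{\Delta(g)},\qquad \Delta(g)=\prod_{l:\,g_l\ne1}(1-g_l^{-1}). \tag{A.2}$$
Thus $|G|$ times the left side of (A.1) is
$$\sum_g\int_{X^g}\frac{\mathrm{ch}_{\gamma_g}(F)\,\mathrm{ch}_{\gamma_g}(E)}{\Delta(g)}. \tag{A.3}$$
For any matrix $U$, the traces on the symmetric and antisymmetric squares differ by $\mathrm{Tr}\,U^2$. So $|G|$ times the right side of (A.1) is
$$4\sum_h\int_{X^h}\frac{\mathrm{Tr}_F(\gamma_h^2e^{2f})}{\Delta(h)}. \tag{A.4}$$

We rewrite each term of (A.4) as an integral over $X^{h^2}$, one torus at a time. If $h_l=\pm1$, write the dependence of $\mathrm{ch}_{\gamma_h^2}(F)$ on $T_l$ as $a+bp_l$.

- For $h_l=1$ the doubled curvature gives $2b=\int(a+bp_l)\cdot2$.
- For $h_l=-1$ the four fixed points give $4\cdot\frac a2=\int(a+bp_l)\cdot2p_l$.
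- Otherwise we sum over the fixed points of $h_l$ with weight $(1-h_l^{-1})^{-1}$. This equals a sum over the fixed points of $h_l^2$ with weight $(1-h_l^{-2})^{-1}(1+h_l^{-1})\mathbf 1_{h_l}$.

In each case the torus contributes a factor $2c(h_l)$, with $c$ as in (2.4). Hence (A.4) equals
$$32\sum_h\int_{X^{h^2}}\frac{\mathrm{ch}_{\gamma_h^2}(F)\,\prod_lc(h_l)}{\Delta(h^2)}. \tag{A.5}$$

The equivariant Chern character is an isomorphism from $K_{\tilde G}(X)\otimes\mathbb C$ onto the $\tilde G$-invariant part of $\bigoplus_\gamma H^{\rm even}(X^\gamma)$ [20]. So the probes span all RR charges, and by Poincaré duality we may compare (A.3) and (A.5) sector by sector. For $\gamma$ over $g$ we find
$$\mathrm{ch}_\gamma(E)=32\sum_{h:\,h^2=g}s(h)\prod_lc(h_l),\qquad \gamma_h^2=s(h)\,\gamma. \tag{A.6}$$

If $g$ is not a square the sum is empty, which is (2.5). The square roots of $h^2$ are the elements $hr$ with $r\in\Gamma$, and
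$$(\gamma_h\gamma_r)^2=\mu(r)\,\epsilon(h,r)\,\gamma_h^2 .$$
This gives (2.6).

As a check against the direct evaluation of the loop amplitudes, take all $\mu_i=-1$. Let $h_l=e^{2\pi iv_l}$ have order three on each torus, with $\sum_lv_l=0$. At the origin the right side of (2.6) is
$$32\Big(\prod_l\cos\pi v_l+\sum_i\cos\pi v_i\,\sin\pi v_j\,\sin\pi v_k\Big)=32\Big(2\prod_l\cos\pi v_l-1\Big).$$
With $v=(\frac nN,\frac mM-\frac nN,-\frac mM)$ this becomes
$$32\Big(\cos\tfrac{2\pi n}N\cos^2\tfrac{\pi m}M-\sin^2\tfrac{\pi m}M+\tfrac12\sin\tfrac{2\pi n}N\sin\tfrac{2\pi m}M\Big),$$
which is the crosscap term found for the even twisted sectors in [3].
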